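\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Capa}{\operatorname{cap}}

\begin{document}

\title{Removable initial singularities and classification of the nonnegative solutions of the viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $q>1$, the closed sets which are removable at time $0$ for the nonnegative solutions of
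\[
u_t-\Delta u+|\nabla u|^q=0
\]
in $\Omega\times(0,T)$, where $\Omega$ is any domain of $\R^N$. They are the sets of zero $C_{(2-q)/q,q'}$ capacity if $q<2$, the Lebesgue null sets if $q=2$, and the sets with empty interior if $q>2$. We also characterize the Radon measures which are initial data. When $\Omega=\R^N$ we classify the nonnegative solutions, with no growth assumption. For $q<2$ they correspond one-to-one to classes of Borel measures vanishing on the sets of zero capacity, and all of them are $\sigma$-moderate. For $q>2$ the classical solutions correspond one-to-one to the lower semicontinuous functions $f:\R^N\to[0,\infty]$, $f\not\equiv\infty$.\bigskip

\textbf{A.M.S. Subject Classification }35K15, 35K55, 35B60, 35F21, 31C45, 93E20
\end{abstract}

\section{Introduction}

Let $\Omega$ be any domain of $\R^N$ and $K$ a relatively closed subset of $\Omega$. This article deals with the nonnegative solutions of the equation
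\begin{equation}
u_t-\Delta u+|\nabla u|^q=0 \label{un}
\end{equation}
in $Q_{\Omega,T}=\Omega\times(0,T)$, with $q>1$ and $0<T\le\infty$, and first with those which vanish at time $0$ outside of $K$:
\begin{equation}
\lim_{t\to0}\int_\Omega u(.,t)\varphi\,dx=0,\qquad\forall\varphi\in C_c(\Omega\setminus K). \label{R}
\end{equation}
We call $K$ \textit{removable} if every nonnegative weak solution of (\ref{un}), (\ref{R}) satisfies
\begin{equation}
\lim_{t\to0}\|u\|_{L^\infty(Q_{\Omega',t})}=0,\qquad\forall\,\Omega'\subset\subset\Omega. \label{rem}
\end{equation}
Throughout, solutions and measures are nonnegative, nothing is assumed near $\partial\Omega$ or at infinity, and
\[
p=q'=\frac{q}{q-1}.
\]

For the semilinear equation $u_t-\Delta u+u^q=0$ the theory is complete. Brezis and Friedman \cite{BrFr} proved that a point is removable exactly when $q\ge(N+2)/N$. Baras and Pierre \cite{BaPi} characterized the admissible measures by the Bessel capacity $C_{2/q,q'}$, and Marcus and V\'eron \cite{MaVe} developed the theory of the initial trace. In the supercritical range, Gkikas and V\'eron \cite{GkVe} classified the solutions by a fine trace, following the elliptic program of \cite{DyKu}, \cite{Ms}, \cite{Ma}. They showed that every solution is \textit{$\sigma$-moderate}, that is, an increasing limit of solutions with bounded measures as data.\medskip

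Less is known for (\ref{un}), where the critical exponent is
\[
q_*=\frac{N+2}{N+1}.
\]
The main theorem of Bidaut-V\'eron and Dao \cite{BD1} says that a point is removable if $q\ge q_*$; larger sets were left for later study. Solutions are known to exist for any Radon measure if $q<q_*$, for $L^1_{loc}$ data if $q\le2$, and for $L^1_{loc}$ data which are increasing limits of continuous functions if $q>2$, see \cite{BeLa}, \cite{BSW}, \cite{Bi}. Uniqueness in $\R^N$ is proved in \cite{BD2} for bounded measures if $q<q_*$ and for $L^r$ data if $q<(N+2r)/(N+r)$, and in \cite{BQR} for continuous data with arbitrary growth.

From \cite{BD3}, any solution has a trace $(\mathcal S,u_0)$, which we call its \textit{rough trace}. Here $\mathcal S$ is the closed set of the points near which the mass of $u(.,t)$ tends to $\infty$, and the Radon measure $u_0$ is the weak$^*$ limit of $u(.,t)$ outside of $\mathcal S$. For $q<q_*$, a minimal solution with a given rough trace is constructed there, and in some cases a maximal one, without a proof that they coincide. For the stationary equation and $q<2$, Nguyen-Phuoc and V\'eron \cite{NV} introduced the capacity $C_{(2-q)/q,q'}$ on the boundary. They obtained a necessary condition on the boundary measure, and the removability of the null sets for the $\sigma$-moderate solutions. To our knowledge the removable sets and the admissible data of (\ref{un}) have not been characterized for $q\ge q_*$, $q\ne2$, and the solutions have not been classified for any $q\neq2$. We settle these three questions.\medskip

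In Section \ref{two} we attach a trace functional to any weak solution, by means of a monotonicity formula. In Section \ref{three} we deduce the optimal form of the theorem of \cite{BD1}.

\begin{theorem}
\label{T1}Let $q>1$. A relatively closed set $K\subset\Omega$ is removable if and only if

$\bullet$ $C_{(2-q)/q,q'}(K)=0$, when $1<q<2$;

$\bullet$ $K$ has Lebesgue measure zero, when $q=2$;

$\bullet$ $K$ has empty interior, when $q>2$.
\end{theorem}

For example, a compact smooth submanifold of dimension $d<N$ is removable if and only if $q\ge(N-d+2)/(N-d+1)$; the value $d=0$ gives $q_*$. When $q>2$, a Cantor set of positive measure is removable.

For $q<2$, a Borel measure is called \textit{diffuse} if it vanishes on the Borel sets of zero $C_{(2-q)/q,q'}$ capacity. A solution has \textit{initial data} $\mu$ if $\int u(.,t)\varphi\,dx\to\int\varphi\,d\mu$ as $t\to0$ for any $\varphi\in C_c(\Omega)$.

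\begin{theorem}
\label{T2}Let $\mu$ be a Radon measure on $\Omega$.

(i) Let $1<q<2$. There is a weak solution in $Q_{\Omega,T}$ with initial data $\mu$ if and only if $\mu$ is diffuse. If $\Omega=\R^N$, it is unique.

(ii) Let $q>2$. There is a weak solution in $Q_{\Omega,T}$ with initial data $\mu$ if and only if $\mu=f\,dx$ for some lower semicontinuous $f:\Omega\to[0,\infty]$.
\end{theorem}

Sections \ref{four} and \ref{five} describe \textit{all} the solutions in $Q_{\R^N,T}$. For $q<2$, let $W=W^{(2-q)/q,p}(\R^N)$ be the fractional Sobolev space and $W^+$ its positive cone. Its elements are identified with their quasicontinuous representatives, so that $\int\eta^pd\nu$ is defined for $\eta\in W^+$ and any diffuse $\nu$. We do not require $\nu$ to be locally finite, or even $\sigma$-finite. We say that $\nu$ is \textit{proper} if $\int\eta^pd\nu<\infty$ for some $\eta\in W^+\setminus\{0\}$. Two diffuse measures are \textit{equivalent} if they give the same value to $\int\eta^pd\nu$ for every $\eta\in W^+$. Finally let $\phi$ be the probability density equal to $c\,e^{-1/(1-|x|^2)}$ for $|x|<1$ and to $0$ elsewhere, and $\phi_t(x)=t^{-N/2}\phi(x/\sqrt t)$.

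\begin{theorem}
\label{T3}Let $1<q<2$.

(i) For any weak solution $u$ in $Q_{\R^N,T}$ there is a proper diffuse measure $\nu$, unique up to equivalence, such that
\begin{equation}
\lim_{t\to0}\int_{\R^N}u(.,t)\,(\phi_t*\eta^p)\,dx=\int_{\R^N}\eta^p\,d\nu,\qquad\forall\eta\in W^+. \label{fine}
\end{equation}
We call it the fine trace of $u$.

(ii) Any proper diffuse measure is the fine trace of exactly one solution.

(iii) Any solution is the increasing limit of solutions whose initial data are bounded measures with compact support.
\end{theorem}

\begin{corollary}
\label{C4}Let $1<q<q_*$. The rough trace is a bijection from the set of weak solutions in $Q_{\R^N,T}$ onto the set of pairs $(\mathcal S,u_0)$, where $\mathcal S\neq\R^N$ is closed and $u_0$ is a Radon measure on $\R^N\setminus\mathcal S$.
\end{corollary}

The pair $(\{0\},0)$ gives back the uniqueness of the very singular solution, proved in \cite{BD1}. In the superquadratic range the trace is a function, and its value at every point matters.

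\begin{theorem}
\label{T5}Let $q>2$. For any classical solution $u$ in $Q_{\R^N,T}$, the limit $f(x)=\lim_{t\to0}u(x,t)$ exists in $[0,\infty]$ for every $x$. The map $u\mapsto f$ is a bijection onto the set of lower semicontinuous functions $f:\R^N\to[0,\infty]$ such that $f\not\equiv\infty$.
\end{theorem}

Here ``classical'' cannot be replaced by ``weak'', in view of the nonuniqueness example of \cite[Theorem 1.5]{Bi}. For $q=2$ the classification is well known: by the Hopf-Cole transformation, the solutions are the functions $-\ln(e^{t\Delta}e^{-f})$, with $f:\R^N\to[0,\infty]$ measurable and not a.e.\ infinite. We do not classify the solutions of the Dirichlet problem.\medskip

Uniqueness comes from the classical interpretation of (\ref{un}) as a stochastic control problem \cite{FlSo}, which we extend to all the solutions in Theorem \ref{formula}. The main new estimate is Proposition \ref{key}: the law of a Brownian motion with a drift of finite $L^p$ energy has the form $\eta^p dx$ with $\eta\in W$. Thus the laws occurring in the control problem are among the test functions of (\ref{fine}).

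\section{Weak solutions and their trace\label{two}}

\subsection{Known properties of the solutions}

A \textit{weak solution} is a function $u\in L^1_{loc}(Q_{\Omega,T})$ with $|\nabla u|\in L^q_{loc}(Q_{\Omega,T})$ which satisfies (\ref{un}) in $\cD'(Q_{\Omega,T})$. It is \textit{classical} if $u\in C^{2,1}(Q_{\Omega,T})$. We use three known results.\medskip

\noindent\textbf{(A)} \cite[Section 2]{BD1} Any weak solution belongs to $C((0,T);L^1_{loc}(\Omega))$, and is classical if $q\le2$. For $0<t_1<t_2<T$ and $\varphi\in C^1_c(\Omega\times[t_1,t_2])$,
\begin{equation}
\Big[\int_\Omega u\varphi\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega(u\varphi_t-\nabla u\cdot\nabla\varphi-|\nabla u|^q\varphi)\,dxdt. \label{weak}
\end{equation}

\noindent\textbf{(B)} \cite{GGK} For any nonnegative $u_0\in C_b(\R^N)$ there is a classical solution in $Q_{\R^N,\infty}$, continuous up to $t=0$, with $u(.,0)=u_0$ and $0\le u(.,t)\le e^{t\Delta}u_0$.\medskip

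\noindent\textbf{(C)} \cite[Theorem 1.2]{Bi} Any classical solution in $Q_{\R^N,T}$ satisfies $|\nabla u|^q\le u/((q-1)t)$. Hence
\begin{equation}
|u^{1/p}(x,t)-u^{1/p}(y,t)|\le C(q)\,t^{-1/q}|x-y|. \label{lip}
\end{equation}

From (C) and interior parabolic estimates, a locally bounded sequence of classical solutions in $Q_{\R^N,T}$ has a subsequence converging in $C^{2,1}_{loc}$ to a classical solution.

Below $C$ denotes constants depending only on $N$ and $q$. We write the Young inequality in the form
\begin{equation}
\xi\cdot\beta\le|\xi|^q+c_q|\beta|^p,\qquad c_q=(q-1)q^{-p}, \label{young}
\end{equation}
with equality when $\beta=q|\xi|^{q-2}\xi$.

\subsection{The space $W$ and its capacity}

For $\eta\in L^p(\R^N)$ let $\omega(\eta,r)=\sup_{|h|\le r}\|\eta(.+h)-\eta\|_p$. Then $\omega(\eta,\lambda r)\le(1+\lambda)\omega(\eta,r)$ for $\lambda>0$, and
\begin{equation}
\omega(\eta,r)\le r\|\nabla\zeta\|_p+2\|\eta-\zeta\|_p,\qquad\forall\zeta\in W^{1,p}(\R^N). \label{mod}
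\end{equation}

Assume $1<q<2$, so that $p>2$ and $(2-q)/q=1-2/p\in(0,1)$. Then $W$ is the Besov space $B^{1-2/p}_{p,p}$, with the norm
\[
\|\eta\|_W=\|\eta\|_p+\Big(\int_0^1\tau^{-p/2}\omega(\eta,\sqrt\tau)^p\,d\tau\Big)^{1/p}.
\]
It is separable, reflexive and compactly embedded in $L^p_{loc}$, and $\cD(\R^N)$ is dense in it. The map $\eta\mapsto\eta^+$ and the multiplication by a bounded Lipschitz function are continuous in $W$. We set
\[
\Capa(E)=\inf\{\|\eta\|_W^p:\ \eta\ge1\text{ a.e.\ in a neighborhood of }E\}.
\]
The null sets of $\Capa$ are those of the Bessel capacity $C_{(2-q)/q,q'}$, and they are stable under countable unions. If $q<q_*$, that is $p-2>N$, then $W\subset C_b(\R^N)$ and only the empty set is null. If $q\ge q_*$, points are null. We refer to \cite{AH} for this and for the following standard facts.\medskip

\noindent(W1) Any $\eta\in W$ has a Borel quasicontinuous representative, unique up to a null set. A convergent sequence of $W$ has a subsequence converging outside of a null set.\smallskip

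\noindent(W2) If $E$ is compact and null, there are smooth $\eta_n$ with values in $[0,1]$, equal to $1$ near $E$, such that $\eta_n\to0$ in $W$.\smallskip

\noindent(W3) A nonnegative continuous linear form on $W$ is given by $\eta\mapsto\int\eta\,d\sigma$, with $\sigma$ a diffuse Radon measure.\medskip

Here (W2) is obtained by truncation and mollification. In (W3), the form is a Radon measure on $\cD(\R^N)$, which is diffuse by (W2), and the formula extends to $W$ by density and (W1).

\begin{notation}
We define a cone $\cA$ of test measures on $\R^N$, and an energy $\cE_t$, as follows.

$\bullet$ If $q<2$, $\cA$ is the set of the measures $m=\eta^pdx$ with $\eta\in W^+$, written $m=\eta^p$, and
\[
\cE_t(m)=\int_0^t\tau^{-p/2}\omega(\eta,\sqrt\tau)^p\,d\tau.
\]

$\bullet$ If $q>2$, $\cA$ is the set of all bounded measures, and $\cE_t(m)=t^{1-p/2}m(\R^N)$.

We write $R_tm=\phi_t*m$ and $P_tm=G_t*m$, where $G_t$ is the heat kernel.
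\end{notation}

In both cases $\cE_t(m)\to0$ as $t\to0$. If $q<2$, then $\eta\mapsto\cE_t(\eta^p)$ is continuous on $W^+$, and $\cA$ is stable under addition because $(a,b)\mapsto(a^p+b^p)^{1/p}$ is Lipschitz on $[0,\infty)^2$.

\subsection{An estimate for convolutions}

In the expressions $|k|^p\psi^{1-p}$ below, $k$ vanishes where $\psi$ does, and the expression is taken to be $0$ there. For $\psi,m\ge0$, the H\"older inequality gives
\begin{equation}
(|k|*|j|)^p(\psi*m)^{1-p}\le(|k|^p\psi^{1-p})*(|j|^pm^{1-p}). \label{hol}
\end{equation}
This also holds when $j=m$ is a measure, the last factor being $m$. In particular, if $\psi$ is a probability density and $0\le\eta\in W^{1,p}(\R^N)$, then
\begin{equation}
\int|\nabla(\psi*\eta^p)|^p(\psi*\eta^p)^{1-p}dx\le p^p\|\nabla\eta\|_p^p. \label{fish}
\end{equation}

\begin{lemma}
\label{conv}Let $(\psi_\tau,k_\tau)$ be one of the pairs $(G_\tau,\nabla G_\tau)$ or $(\phi_\tau,\frac{x}{2\tau}\phi_\tau-\nabla\phi_\tau)$. For a bounded measure $m$, let $J=\int|k_\tau*m|^p(\psi_\tau*m)^{1-p}dx$. Then
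\[
J\le C\tau^{-p/2}m(\R^N),\qquad\text{and}\qquad J\le C\tau^{-p/2}\omega(\eta,\sqrt\tau)^p\quad\text{if }m=\eta^p.
\]
\end{lemma}

\begin{proof}
Set $\kappa=|k_\tau|^p\psi_\tau^{1-p}$. Since $\psi_1^{1/p}$ is in the Schwartz class, scaling gives
\begin{equation}
\iint\kappa(y)\psi_\tau(z)\Big(1+\frac{|y-z|}{\sqrt\tau}\Big)^pdydz=C\tau^{-p/2}. \label{kap}
\end{equation}
The first estimate follows from (\ref{hol}).

For the second one, fix $x$ and let $a=\psi_\tau*\eta(x)$, so that $a^p\le\psi_\tau*m(x)$. Since $\int k_\tau=0$,
\begin{align*}
|k_\tau*m(x)|&=\Big|\int k_\tau(y)\big(\eta^p(x-y)-a^p\big)dy\Big|\\
&\le p\int|k_\tau(y)|\,|\eta(x-y)-a|\,\max(\eta(x-y),a)^{p-1}dy\\
&\le p\Big(\int\kappa(y)|\eta(x-y)-a|^pdy\Big)^{1/p}\big(2\,\psi_\tau*m(x)\big)^{1/q}.
\end{align*}
Moreover $|\eta(x-y)-a|^p\le\int\psi_\tau(z)|\eta(x-y)-\eta(x-z)|^pdz$. Integrating in $x$, we get
\[
J\le C\iint\kappa(y)\psi_\tau(z)\,\omega(\eta,|y-z|)^p\,dydz,
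\]
and we conclude by (\ref{kap}).
\end{proof}

\subsection{The trace functional}

\begin{proposition}
\label{mono}Let $q\ne2$. There is $C_1=C_1(N,q)$ with the following property. Let $u$ be a weak solution in $Q_{\Omega,T}$, and let $m\in\cA$ have compact support in $\Omega$; if $\Omega=\R^N$, let $m\in\cA$ be arbitrary. Then
\[
t\longmapsto\int u(.,t)R_tm\,dx-C_1\cE_t(m)
\]
is nonincreasing for $0<t<\min(T,d(\operatorname{supp}m,\partial\Omega)^2)$. Hence
\[
\Lambda_u(m)=\lim_{t\to0}\int u(.,t)R_tm\,dx
\]
exists in $[0,\infty]$, and for these values of $t$,
\begin{equation}
\int u(.,t)R_tm\,dx\le\Lambda_u(m)+C_1\cE_t(m). \label{up}
\end{equation}
The functional $\Lambda_u$ is additive, positively homogeneous and nondecreasing. Moreover:

(i) If $q<2$ and $\eta_n\to\eta$ in $W^+$, with supports in a fixed compact subset of $\Omega$ when $\Omega\neq\R^N$, then $\Lambda_u(\eta^p)\le\liminf\Lambda_u(\eta_n^p)$.

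(ii) If $q>2$, then $f_u(x)=\Lambda_u(\delta_x)$ is lower semicontinuous in $\Omega$, and $\Lambda_u(m)=\int f_u\,dm$.
\end{proposition}

\begin{proof}
First let $m$ have compact support. We take $\varphi(.,\tau)=R_\tau m$ in (\ref{weak}). Since $\partial_\tau\phi_\tau=-\operatorname{div}(\frac{x}{2\tau}\phi_\tau)$, we find, with $k_\tau=\frac{x}{2\tau}\phi_\tau-\nabla\phi_\tau$,
\begin{align*}
\Big[\int u\,R_\tau m\,dx\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int\big(\nabla u\cdot(k_\tau*m)-|\nabla u|^qR_\tau m\big)dxd\tau\\
&\le c_q\int_{t_1}^{t_2}\!\!\int|k_\tau*m|^p(R_\tau m)^{1-p}dxd\tau\le C_1\big(\cE_{t_2}(m)-\cE_{t_1}(m)\big),
\end{align*}
by (\ref{young}) and Lemma \ref{conv}.

If $\Omega=\R^N$ and $m\in\cA$ is arbitrary, let $m_n=\chi(./n)^pm$, where $\chi\in\cD^+(\R^N)$ is radially nonincreasing and equal to $1$ near $0$. Then $m_n\uparrow m$ and $\cE_t(m_n)\to\cE_t(m)$. The monotonicity passes to the limit, the value $+\infty$ being allowed.

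Since $\phi$ is even, we have obtained
\[
\Lambda_u(m)=\sup_t\Big(\int R_tu(.,t)\,dm-C_1\cE_t(m)\Big),
\]
and $t$ may be restricted to any small interval $(0,t_0)$. If $q<2$, each term is lower semicontinuous in $\eta$ by the Fatou lemma, which gives (i). If $q>2$, the continuous functions $R_tu(.,t)-C_1t^{1-p/2}$ increase to $f_u$ as $t\downarrow0$, which gives (ii).
\end{proof}

Applying (\ref{up}) to $u(.,\theta+.)$ with $\theta>0$, we get
\begin{equation}
\int u(.,\theta+t)R_tm\,dx\le\int u(.,\theta)\,dm+C_1\cE_t(m) \label{shift}
\end{equation}
for compactly supported $m$, provided that $u$ or the density of $m$ is continuous. If $u$ is classical in $Q_{\R^N,T}$, then (\ref{shift}) extends to any $m\in\cA$ by the same approximation $m_n\uparrow m$.

On smooth test functions, $\Lambda_u$ is the usual trace:

\begin{lemma}
\label{usual}Let $q\neq2$ and let $u$ be a weak solution in $Q_{\Omega,T}$. Then
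\[
\lim_{t\to0}\int u(.,t)\eta^pdx=\Lambda_u(\eta^p),\qquad\forall\eta\in\cD^+(\Omega).
\]
\end{lemma}

\begin{proof}
Letting $\theta\to0$ and then $t\to0$ in (\ref{shift}), we obtain $\Lambda_u(\eta^p)\le\liminf_{\theta\to0}\int u(.,\theta)\eta^pdx$. Next we use the time independent function $R_\theta\eta^p$ in (\ref{weak}). By (\ref{young}) and (\ref{fish}),
\[
\int u(.,\theta+t)R_\theta\eta^pdx\le\int u(.,\theta)R_\theta\eta^pdx+Ct\|\nabla\eta\|_p^p.
\]
As $\theta\to0$ we get $\int u(.,t)\eta^pdx\le\Lambda_u(\eta^p)+Ct\|\nabla\eta\|_p^p$, and the result follows.
\end{proof}

Any nonnegative $\varphi\in C_c(\Omega)$ is a uniform limit of functions $\eta^p$, $\eta\in\cD^+(\Omega)$, supported in a fixed compact set. So, for a Radon measure $\mu$,
\begin{equation}
u\text{ has initial data }\mu\iff\Lambda_u(\eta^p)=\int\eta^pd\mu,\quad\forall\eta\in\cD^+(\Omega). \label{data}
\end{equation}

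\section{Removable sets\label{three}}

In this section we prove Theorem \ref{T1}.

\subsection{Removability}

Let $K$ satisfy the condition of Theorem \ref{T1}, and let $u$ be a weak solution of (\ref{un}), (\ref{R}). It is enough to show that $u(.,t)\to0$ in $L^1_{loc}(\Omega)$. Indeed, as in \cite{BrFr} and \cite{BD1}, the extension of $u$ by $0$ for $t<0$ is then subcaloric in $\Omega\times(-\infty,T)$. The local maximum estimate \cite[Theorem 6.17]{Li}, applied to its regularizations, gives
\[
\|u\|_{L^\infty(B(x_0,r)\times(0,t))}\le Cr^{-N-2}\int_0^{2t}\!\!\int_{B(x_0,2r)}u\,dxd\tau
\]
for $B(x_0,2r)\subset\subset\Omega$ and small $t$, hence (\ref{rem}).\medskip

$\bullet$ Case $q<2$. Let $\chi\in\cD^+(\Omega)$, and let $\eta_n$ be given by (W2) for the compact set $K\cap\operatorname{supp}\chi$. Then $\zeta_n=\chi(1-\eta_n)$ belongs to $\cD^+(\Omega\setminus K)$ and converges to $\chi$ in $W$. From Proposition \ref{mono},
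\begin{equation}
\Lambda_u(\chi^p)\le\liminf_{n\to\infty}\Lambda_u(\zeta_n^p). \label{cut}
\end{equation}
The right-hand side is $0$ by (\ref{R}) and Lemma \ref{usual}. By the same lemma, $\int u(.,t)\chi^pdx\to0$.\medskip

$\bullet$ Case $q=2$. The argument of \cite{BD1} applies. The function $z=1-e^{-u}$ solves the heat equation and $0\le z\le\min(1,u)$. Since $|K|=0$, $z(.,t)\to0$ in $L^1_{loc}(\Omega)$. Its extension by $0$ is therefore caloric, hence smooth. So $z(.,t)$, and then $u(.,t)$, tend to $0$ locally uniformly.\medskip

$\bullet$ Case $q>2$. By Proposition \ref{mono} and Lemma \ref{usual}, $f_u=0$ a.e.\ in $\Omega\setminus K$. The set $\{f_u>0\}\setminus K$ is open and has measure zero, so it is empty. Thus the open set $\{f_u>0\}$ is contained in $K$, and it is empty too. Then $\Lambda_u=0$, and we conclude by Lemma \ref{usual}.

\subsection{Necessity of the conditions}

Suppose that $K$ does not satisfy the condition.

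If $q>2$, then $K$ contains a ball. The solution given by (B), with $u_0\not\equiv0$ supported in this ball, satisfies (\ref{R}) and not (\ref{rem}).

If $q=2$, we choose a compact set $E\subset K$ with $|E|>0$, and $u=-\ln(1-\frac12P_t1_E)$.

If $q<2$, we use Theorem \ref{T3}, whose proof is independent of this section. There is a compact set $E\subset K$ with $\Capa(E)>0$. For a Borel set $S$, put $\nu(S)=\infty$ if $\Capa(S\cap E)>0$, and $\nu(S)=0$ otherwise. This is a proper diffuse measure. By Lemma \ref{usual}, the solution with fine trace $\nu$ satisfies (\ref{R}), while its mass in any neighborhood of $E$ tends to $\infty$ as $t\to0$. This ends the proof of Theorem \ref{T1}.

\section{Uniqueness in $\R^N$\label{four}}

\begin{definition}
A controlled process on $[0,t]$ is a process
\[
X_r=X_0-\int_0^r\beta_\theta\,d\theta+\sqrt2\,Z_r,\qquad0\le r\le t,
\]
on some filtered probability space, where $Z$ is an $N$-dimensional Brownian motion for the filtration $(\mathcal F_r)$, $X_0$ is $\mathcal F_0$-measurable, $\beta$ is progressively measurable, and
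\[
A(X)=\E\int_0^t|\beta_r|^pdr<\infty.
\]
The law of $X_r$ is denoted by $\rho_r$.
\end{definition}

\subsection{Regularity of the final law for $q<2$}

In this paragraph $1<q<2$. For a probability measure $\rho$ and $\tau>0$ we set
\[
F_\rho(\tau)=\|\nabla(P_\tau\rho)^{1/p}\|_p=\frac1p\Big(\int|\nabla P_\tau\rho|^p(P_\tau\rho)^{1-p}dx\Big)^{1/p}.
\]
Note that $F_{P_\theta\rho}(\tau)=F_\rho(\tau+\theta)$.

\begin{lemma}
\label{F}(i) $F_\rho$ is nonincreasing and $F_\rho(\tau)\le C\tau^{-1/2}$. If $\rho=\eta^p$ with $0\le\eta\in W^{1,p}(\R^N)$, then $F_\rho\le\|\nabla\eta\|_p$.

(ii) There is $C_0=C_0(N,q)\ge2$ such that, for any random variables $Y,Y'$ with laws $\rho,\rho'$,
\[
F_\rho(\tau)\le C_0F_{\rho'}(\tau/2)+C_0\tau^{-1}(\E|Y-Y'|^p)^{1/p}.
\]

(iii) If $F_\rho\in L^p(0,\delta)$, then $\rho\in\cA$ and $\cE_\delta(\rho)\le C\int_0^\delta F_\rho^p\,d\tau$.
\end{lemma}

\begin{proof}
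(i) This follows from (\ref{fish}) and Lemma \ref{conv}.\smallskip

(ii) Let $\eta=(P_{\tau/2}\rho)^{1/p}$, $\eta'=(P_{\tau/2}\rho')^{1/p}$ and $\gamma=G_{\tau/2}^{1/p}$. Since $\eta(x)=(\E\,\gamma(x-Y)^p)^{1/p}$, the Minkowski inequality gives $|\eta(x)-\eta'(x)|^p\le\E|\gamma(x-Y)-\gamma(x-Y')|^p$. Hence
\[
\|\eta-\eta'\|_p^p\le\|\nabla\gamma\|_p^p\;\E|Y-Y'|^p=C\tau^{-p/2}\,\E|Y-Y'|^p
\]
(see \cite{LuSa} for inequalities of this type). By Lemma \ref{conv} and (\ref{mod}),
\[
F_\rho(\tau)=F_{\eta^p}(\tau/2)\le C\tau^{-1/2}\omega(\eta,\sqrt{\tau/2})\le C\|\nabla\eta'\|_p+C\tau^{-1/2}\|\eta-\eta'\|_p,
\]
which proves (ii).\smallskip

(iii) Let $g_\tau=(P_\tau\rho)^{1/p}$. We have $\partial_\tau P_\tau\rho=\sum_i\partial_iG_{\tau/2}*\partial_iP_{\tau/2}\rho$ and $P_\tau\rho=G_{\tau/2}*P_{\tau/2}\rho$. So (\ref{hol}) implies
\[
\|\partial_\tau g_\tau\|_p\le C\tau^{-1/2}F_\rho(\tau/2).
\]
This bound is integrable near $0$, by the H\"older inequality and $q<2$. Thus $g_\tau$ converges in $L^p$ to some $\eta$ as $\tau\to0$, and $\rho=\eta^p$. From (\ref{mod}) with $\zeta=g_\tau$,
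\[
\tau^{-1/2}\omega(\eta,\sqrt\tau)\le F_\rho(\tau)+C\int_0^1\theta^{-1/2}F_\rho(\theta\tau/2)\,d\theta.
\]
The norm of the last integral in $L^p((0,\delta),d\tau)$ is at most $C\|F_\rho\|_{L^p(0,\delta)}\int_0^1\theta^{-1/2-1/p}d\theta$, and the integral in $\theta$ converges since $p>2$.
\end{proof}

We now compare $X$ with the process whose drift is switched off shortly before the final time. Such a comparison is used in \cite{FoPr} and \cite{Ro} to obtain densities in $L^1$-based Besov spaces. Here we apply it to the $p$-th root of the density, and iterate it over a geometric sequence of scales.

\begin{proposition}
\label{key}Let $X$ be a controlled process on $[0,t]$. Then $\rho_t\in\cA$, and for any $\delta>0$,
\begin{equation}
\cE_\delta(\rho_t)\le CA(X)+C(\sqrt{\delta t}+\delta)\,F_{\rho_0}(t/2)^p. \label{keyest}
\end{equation}
\end{proposition}

\begin{proof}
For $\theta>0$ let
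\[
D(\theta)=\int_{(t-\theta)^+}^t(\E|\beta_r|^p)^{1/p}dr,\qquad H(\theta)=\frac{D(\theta)}{\theta}.
\]
The inequalities of Hardy and H\"older give
\begin{equation}
\int_0^\infty H^pd\theta\le q^pA(X),\qquad tH(t)^p\le A(X). \label{hardy}
\end{equation}
Let $0\le r'\le r\le t$. We apply Lemma \ref{F}(ii) to $Y=X_r$ and $Y'=X_{r'}+\sqrt2(Z_r-Z_{r'})$, whose law is $P_{r-r'}\rho_{r'}$. We obtain
\begin{equation}
F_{\rho_r}(\tau)\le C_0F_{\rho_{r'}}(\tau/2+r-r')+C_0\tau^{-1}D(t-r'). \label{step}
\end{equation}

If $\tau>t$, we take $r=t$, $r'=0$ and get
\begin{equation}
F_{\rho_t}(\tau)\le C_0F_{\rho_0}(t/2)+C_0H(\tau). \label{large}
\end{equation}

Next let $\tau\le t$. Set $\lambda=C_0^{2p}\ge2$, $\tau_k=\lambda^k\tau$, $r_0=t$ and $r_{k+1}=r_k-\tau_{k+1}$, so that $t-r_k\le2\tau_k$. Let $n$ be the largest integer such that $\tau_n\le t/4$, with $n=0$ if $\tau>t/4$. Then
\[
r_n\ge\frac t2,\qquad\frac{t}{4\lambda}\le\tau_n\le t,\qquad C_0^n=\Big(\frac{\tau_n}{\tau}\Big)^{\frac1{2p}}\le\Big(\frac t\tau\Big)^{\frac1{2p}}.
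\]
Put $a_k=F_{\rho_{r_k}}(\tau_k)$ for $0\le k\le n$. We use (\ref{step}) with $(r,r')=(r_k,r_{k+1})$ for $k<n$, and then with $(r,r')=(r_n,0)$. Since the functions $F_\rho$ are nonincreasing,
\[
a_k\le C_0a_{k+1}+2\lambda C_0H(2\tau_{k+1}),\qquad a_n\le C_0F_{\rho_0}(t/2)+4\lambda C_0H(t).
\]
Therefore
\begin{equation}
F_{\rho_t}(\tau)=a_0\le2\lambda\sum_{k\ge1}\lambda^{\frac k{2p}}H(2\lambda^k\tau)+C\Big(\frac t\tau\Big)^{\frac1{2p}}\big(F_{\rho_0}(t/2)+H(t)\big). \label{small}
\end{equation}
By (\ref{hardy}), the norm of the $k$-th term in $L^p((0,\infty),d\tau)$ is at most $C\lambda^{-k/(2p)}A(X)^{1/p}$, and these bounds are summable. Moreover $\int_0^{\min(\delta,t)}(t/\tau)^{1/2}d\tau=2\min(\sqrt{\delta t},t)$. So (\ref{hardy}), (\ref{large}) and (\ref{small}) bound $\int_0^\delta F_{\rho_t}^pd\tau$ by the right-hand side of (\ref{keyest}). We conclude by Lemma \ref{F}(iii).
\end{proof}

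\subsection{A representation formula}

If $q>2$, any probability measure belongs to $\cA$. Thus $\rho_t\in\cA$ for any controlled process and any $q\neq2$.

\begin{theorem}
\label{formula}Let $q\neq2$ and let $u$ be a classical solution in $Q_{\R^N,T}$. For any $t\in(0,T)$ and any compactly supported probability measure $\rho_0$,
\begin{equation}
\int u(.,t)\,d\rho_0=\min_X\big\{c_qA(X)+\Lambda_u(\rho_t)\big\}, \label{rep}
\end{equation}
where $X$ runs over the controlled processes on $[0,t]$ with initial law $\rho_0$.
\end{theorem}

\begin{proof}
\textit{(i) Upper bound.} Let $X$ be such a process; then $\E\sup_r|X_r|^p<\infty$. For $0<\delta<T-t$ set $w(.,\tau)=R_\delta u(.,\tau+\delta)$, $0\le\tau\le t$. This function is of class $C^{2,1}$, and $w=O(1+|x|^p)$ by (\ref{lip}). By the Jensen inequality, $w_\tau-\Delta w+|\nabla w|^q\le0$. From the It\^o formula and (\ref{young}),
\[
w(X_r,t-r)+c_q\int_0^r|\beta_\theta|^pd\theta
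\]
is a local submartingale. It is dominated by an integrable variable, so
\[
\int R_\delta u(.,t+\delta)\,d\rho_0\le c_qA(X)+\int u(.,\delta)R_\delta\rho_t\,dx.
\]
Since $\rho_t\in\cA$, we can let $\delta\to0$ and obtain $\int u(.,t)d\rho_0\le c_qA(X)+\Lambda_u(\rho_t)$.\medskip

\textit{(ii) An optimal process.} The field $b=q|\nabla u|^{q-2}\nabla u$ is continuous. By (C) it has at most linear growth in $x$, uniformly on compact time intervals of $(0,T)$. A stochastic equation with additive Brownian noise and a bounded Borel drift has a unique strong solution \cite{Ve}, and by localization the same holds under linear growth. So we can solve
\[
dX_r=-b(X_r,t-r)\,dr+\sqrt2\,dZ_r,\qquad0\le r<t,
\]
with initial law $\rho_0$. Let $\beta_r=b(X_r,t-r)$. By the case of equality in (\ref{young}), $u(X_r,t-r)+c_q\int_0^r|\beta_\theta|^pd\theta$ is a nonnegative local martingale on $[0,t)$. Hence for $0<\theta<t$,
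\begin{equation}
c_q\,\E\int_0^{t-\theta}|\beta_r|^pdr+\int u(.,\theta)\,d\rho_{t-\theta}\le\int u(.,t)\,d\rho_0. \label{opt}
\end{equation}
In particular $A(X)<\infty$, and $X$ extends continuously to a controlled process on $[0,t]$.

We claim that $e(\delta)=\limsup_{\theta\to0}\cE_\delta(\rho_{t-\theta})$ tends to $0$ with $\delta$. This is obvious if $q>2$. If $q<2$, let $0<\theta\le\varepsilon\le t/2$, and apply Proposition \ref{key} to the restriction of $X$ to $[t-\theta-\varepsilon,t-\theta]$. With Lemma \ref{F}(i) we find
\[
\cE_\delta(\rho_{t-\theta})\le C\,\E\int_{t-2\varepsilon}^t|\beta_r|^pdr+C(\sqrt{\delta\varepsilon}+\delta)\varepsilon^{-p/2}.
\]
The claim follows by letting $\theta$, $\delta$ and $\varepsilon$ tend to $0$, in this order.

From (\ref{shift}), for small $\delta$ and $\theta$,
\[
\E\big[R_\delta u(.,\theta+\delta)(X_{t-\theta})\big]\le\int u(.,\theta)\,d\rho_{t-\theta}+C_1\cE_\delta(\rho_{t-\theta}).
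\]
We insert this in (\ref{opt}) and let $\theta\to0$. By the Fatou lemma,
\[
c_qA(X)+\int u(.,\delta)R_\delta\rho_t\,dx\le\int u(.,t)\,d\rho_0+C_1e(\delta).
\]
As $\delta\to0$ we get $c_qA(X)+\Lambda_u(\rho_t)\le\int u(.,t)d\rho_0$.
\end{proof}

Taking $\rho_0=\delta_x$, we deduce a comparison principle.

\begin{corollary}
\label{comp}Let $q\neq2$ and let $u,v$ be classical solutions in $Q_{\R^N,T}$. Then $u\le v$ if and only if $\Lambda_u\le\Lambda_v$ on $\cA$. Moreover $\Lambda_u(m)<\infty$ for some $m\in\cA\setminus\{0\}$.
\end{corollary}

\section{Description of the solutions\label{five}}

The solutions will be built as increasing limits. Note that the solution given by (B) satisfies $\Lambda_u(m)=\int u_0\,dm$ on $\cA$, by dominated convergence.

\begin{lemma}
\label{limit}Let $q\ne2$ and let $(u_k)$ be a nondecreasing sequence of classical solutions in $Q_{\R^N,\infty}$. Assume that $\sup_k\Lambda_{u_k}(m_0)<\infty$ for some $m_0\in\cA\setminus\{0\}$. Then $(u_k)$ converges to a classical solution $u$, and $\Lambda_u=\sup_k\Lambda_{u_k}$.
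\end{lemma}

\begin{proof}
After a cut-off and a normalization, $m_0$ is a probability measure with compact support. By (\ref{up}), the minimum of $u_k(.,t)$ on the support of $R_tm_0$ is at most $\sup_k\Lambda_{u_k}(m_0)+C_1\cE_t(m_0)$. By (\ref{lip}) the sequence is locally bounded, so its limit $u$ is a classical solution. Clearly $\Lambda_u\ge\sup_k\Lambda_{u_k}$. Conversely, (\ref{up}) and monotone convergence give
\[
\int u(.,t)R_tm\,dx\le\sup_k\Lambda_{u_k}(m)+C_1\cE_t(m),\qquad\forall m\in\cA,
\]
and we let $t\to0$.
\end{proof}

\subsection{The case $1<q<2$}

We first represent the trace functionals by measures. Results of this kind, and the equivalence relation between diffuse measures, come from the theory of capacitary measures in first order Sobolev spaces \cite{DM}, \cite{DMM}. We give a direct proof in $W$.

\begin{lemma}
\label{repr}Let $\Lambda:\cA\to[0,\infty]$ be additive, positively homogeneous and nondecreasing, with $\Lambda(0)=0$. Assume that $\eta\mapsto\Lambda(\eta^p)$ is lower semicontinuous on $W^+$. Then there are a bounded diffuse measure $\sigma$ and a Borel function $g:\R^N\to[0,\infty]$ such that, with $0\cdot\infty=0$,
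\[
\Lambda(\eta^p)=\int\eta^pg\,d\sigma,\qquad\forall\eta\in W^+.
\]
\end{lemma}

\begin{proof}
\textit{(i) The measure $\sigma$.} The function $\Psi(\eta)=\Lambda((\eta^+)^p)$ is convex and lower semicontinuous on $W$. Since $W$ is separable, $\Psi=\sup_j(\ell_j-c_j)$ for a countable family of continuous linear forms $\ell_j$ and constants $c_j$. As $\Psi$ vanishes on the cone $-W^+$, each $\ell_j$ is nonnegative. By (W3) it is given by a diffuse Radon measure $\sigma_j$. We choose a bounded diffuse measure $\sigma$ such that $\sigma_j\ll\sigma$ for all $j$. Applying the Fatou lemma to each $\sigma_j$, we see that for $\eta,\eta_n\in W^+$,
\begin{equation}
\eta_n\to\eta\quad\sigma\text{-a.e.}\quad\Longrightarrow\quad\Lambda(\eta^p)\le\liminf\Lambda(\eta_n^p). \label{fatou}
\end{equation}
In particular $\Lambda(\eta^p)$ depends only on the $\sigma$-a.e.\ class of $\eta$.\medskip

\textit{(ii) The density $g$.} We regard $\mathcal C=\{\eta^p:\eta\in W^+\cap L^\infty\}$ as a convex cone of $L^1(\sigma)$, and extend $\Lambda|_{\mathcal C}$ by $+\infty$ outside of $\mathcal C$. Its lower semicontinuous envelope in $L^1(\sigma)$ is nonnegative and sublinear, and equals $\Lambda$ on $\mathcal C$ by (\ref{fatou}). By the Hahn-Banach theorem, for any $m\in\mathcal C$,
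\[
\Lambda(m)=\sup_{h\in\mathcal H}\int mh\,d\sigma,\qquad\mathcal H=\Big\{h\in L^\infty(\sigma):\int m'h\,d\sigma\le\Lambda(m'),\ \forall m'\in\mathcal C\Big\}.
\]
Let $h_1,h_2\in\mathcal H$, and let $\varphi$ be Lipschitz with values in a compact subset of $(0,1)$. If $m\in\mathcal C$, then $m\varphi$ and $m(1-\varphi)$ belong to $\mathcal C$, so that
\[
\int m(\varphi h_1+(1-\varphi)h_2)\,d\sigma\le\Lambda(m\varphi)+\Lambda(m(1-\varphi))=\Lambda(m).
\]
Letting $\varphi$ tend to $1_{\{h_1>h_2\}}$ in $L^1(\sigma)$, we find $\max(h_1,h_2)\in\mathcal H$. Since $0\in\mathcal H$, the essential supremum $g$ of $\mathcal H$ is the limit of a nondecreasing sequence of nonnegative elements of $\mathcal H$. Thus $\Lambda(m)=\int mg\,d\sigma$ on $\mathcal C$. Finally, for any $\eta\in W^+$, $\Lambda(\min(\eta,k)^p)$ increases to $\Lambda(\eta^p)$ by (\ref{fatou}), which gives the formula on $W^+$.
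\end{proof}

By Proposition \ref{mono}, the lemma applies to $\Lambda_u$ for any solution $u$ in $Q_{\R^N,T}$. So (\ref{fine}) holds with a diffuse measure $\nu=g\sigma$, which is proper by Corollary \ref{comp}. This proves Theorem \ref{T3}(i).

Next we solve the problem for bounded measures. Such a measure $\mu$ is the sum of a diffuse measure $\mu_d$ and of a measure carried by a null set: it suffices to choose a Borel null set of largest $\mu$-measure. The approximating solutions retain exactly the part $\mu_d$.

\begin{proposition}
\label{bounded}Let $\mu$ be a bounded measure with compact support, and let $u_n$ be the solution given by (B) with data $R_{1/n}\mu$. Then $(u_n)$ converges in $C^{2,1}_{loc}(Q_{\R^N,\infty})$ to a solution with fine trace $\mu_d$.
\end{proposition}

\begin{proof}
We have $u_n(.,t)\le P_tR_{1/n}\mu$. Thus any subsequence has a further subsequence, still denoted $(u_n)$, converging to a solution $u$ with $u(.,t)\le P_t\mu$. Let $\nu$ be a fine trace of $u$. By Corollary \ref{comp}, it suffices to prove that $\nu=\mu_d$. From Lemma \ref{usual}, $\int\eta^pd\nu\le\int\eta^pd\mu$ for any $\eta\in\cD^+(\R^N)$. So $\nu$ is a Radon measure and $\nu\le\mu$. Being diffuse, it satisfies $\nu\le\mu_d$.

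Conversely let $\eta\in\cD^+(\R^N)$ with $\|\eta\|_p=1$. Set $t_j=1/j$, and choose $n_j\to\infty$ such that $\int u_{n_j}(.,t_j)\eta^pdx\to\int\eta^pd\nu$. Let $X^j$ be an optimal process in (\ref{rep}) for $u_{n_j}$ on $[0,t_j]$, with initial law $\eta^p$, and let $\eta_j^p$ be its final law. With $\zeta_j=R_{1/n_j}\eta_j$, the Jensen inequality gives
\begin{equation}
\int u_{n_j}(.,t_j)\eta^pdx=c_qA(X^j)+\int R_{1/n_j}(\eta_j^p)\,d\mu\ge c_qA(X^j)+\int\zeta_j^p\,d\mu_d. \label{low}
\end{equation}
In particular $A(X^j)$ is bounded. By Proposition \ref{key} with $\delta=1$ and Lemma \ref{F}(i), $(\eta_j)$ is bounded in $W$. Moreover
\[
(\E|X^j_{t_j}-X^j_0|^p)^{1/p}\le t_j^{1/q}A(X^j)^{1/p}+C\sqrt{t_j}\longrightarrow0,
\]
so $\eta_j^p\to\eta^p$ weakly as measures. By the compact embedding, $\eta_j\to\eta$ in $L^p_{loc}$. Then $(\zeta_j)$ is bounded in $W$ and converges to $\eta$ in $L^p_{loc}$, hence weakly in $W$.

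The functional $\zeta\mapsto\int|\zeta|^pd\mu_d$ is convex, and lower semicontinuous on $W$ by (W1) and the Fatou lemma. So it is weakly lower semicontinuous, and (\ref{low}) yields $\int\eta^pd\nu\ge\int\eta^pd\mu_d$. Hence $\nu=\mu_d$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T3}]
Let $\nu$ be a proper diffuse measure. By (W1) and the Fatou lemma, $\Lambda(\eta^p)=\int\eta^pd\nu$ satisfies the assumptions of Lemma \ref{repr}. So $\nu$ is equivalent to some $g\sigma$. The measures
\[
\mu_k=\min(g,k)1_{\{|x|\le k\}}\,\sigma
\]
are bounded, diffuse and compactly supported. By Proposition \ref{bounded} there is a solution $u_k$ with fine trace $\mu_k$, and it has initial data $\mu_k$ by (\ref{data}). The sequence $(u_k)$ is nondecreasing by Corollary \ref{comp}. Since $\nu$ is proper, Lemma \ref{limit} shows that it converges to a solution with fine trace $\nu$. By (A) and Corollary \ref{comp}, this is the only such weak solution in $Q_{\R^N,T}$. This proves (ii). By (i), every solution is obtained in this way, which proves (iii).
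\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Since $q<q_*$, any Borel measure $\nu$ is diffuse, and the elements of $W$ are continuous. Let $\mathcal S$ be the set of points all of whose neighborhoods have infinite $\nu$-measure, and let $u_0$ be the restriction of $\nu$ to $\R^N\setminus\mathcal S$. For $\eta\in W^+$, the integral $\int\eta^pd\nu$ equals $\int\eta^pdu_0$ if $\eta$ vanishes on $\mathcal S$, and is infinite otherwise. So $(\mathcal S,u_0)$ determines the class of $\nu$, and $\nu$ is proper if and only if $\mathcal S\neq\R^N$. Every pair occurs: take $\nu(E)=\infty$ if $E$ meets $\mathcal S$, and $\nu(E)=u_0(E)$ otherwise. By Lemma \ref{usual}, the solution with fine trace $\nu$ has rough trace $(\mathcal S,u_0)$. We conclude by Theorem \ref{T3}.
\end{proof}

\begin{remark}
Corollary \ref{C4} fails for $q_*\le q<2$. In that range a countable dense set is null, so there is $\zeta\in W$ of arbitrarily small norm such that $\zeta\ge1$ a.e.\ on a dense open set $O$. The measure $\nu=\infty\cdot1_O\,dx$ is diffuse. It is proper, as one sees by taking $\eta=\chi(1-\zeta)^+$ for a fixed nonzero $\chi\in\cD^+(\R^N)$. If $u$ has fine trace $\nu$, all the solutions $u+c$, $c\ge0$, have the rough trace $(\R^N,0)$.
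\end{remark}

\subsection{The case $q>2$}

In this range a Brownian motion can be driven to a given point at finite cost, a fact which also underlies the H\"older estimates of \cite{CaCa}. The equation then behaves like a first order one, for which lower semicontinuous data are natural \cite{BaJe}.\medskip

\begin{proof}[Proof of Theorem \ref{T5}]
Let $u$ be a classical solution in $Q_{\R^N,T}$. From (\ref{lip}),
\[
\big|u(x,t)^{1/p}-(R_tu(.,t)(x))^{1/p}\big|\le Ct^{1/2-1/q}\longrightarrow0.
\]
So $u(x,t)\to f_u(x)$ for every $x$. By Proposition \ref{mono}, $f_u$ is lower semicontinuous and determines $\Lambda_u$. By Corollary \ref{comp}, it determines $u$, and $f_u\not\equiv\infty$.

Conversely let $f\ge0$ be lower semicontinuous, with $f(x_0)<\infty$ for some $x_0$. Choose nonnegative $f_k\in C_b(\R^N)$ increasing to $f$, and let $u_k$ be the solutions given by (B). They increase, by Corollary \ref{comp}. Lemma \ref{limit} with $m_0=\delta_{x_0}$ provides a classical solution $u$ such that $f_u=\sup_kf_k=f$.
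\end{proof}

\begin{remark}
Let $q>2$ and let $u$ be the solution with $f=1_{\R^N\setminus\{0\}}$. Then $0\le u\le1$ and $u(.,t)\to1$ in $L^1_{loc}(\R^N)$, but $u(0,t)\to0$. So there is no uniqueness in Theorem \ref{T2}(ii), even among bounded classical solutions. The function $u-1$ shows that Theorem \ref{T1} does not extend to signed solutions.
\end{remark}

\subsection{Radon measures as initial data}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $u$ have initial data $\mu$, and let $K\subset\Omega$ be a compact null set. Inequality (\ref{cut}) holds for any weak solution, and $0\le\zeta_n\le\chi1_{\Omega\setminus K}$. With (\ref{data}) it gives $\int\chi^pd\mu\le\int_{\Omega\setminus K}\chi^pd\mu$ for any $\chi\in\cD^+(\Omega)$. So $\mu(K)=0$, and $\mu$ is diffuse by inner regularity.

Conversely, if $\mu$ is diffuse, its extension by $0$ to $\R^N$ is a proper diffuse measure. By (\ref{data}), the solution given by Theorem \ref{T3} has initial data $\mu$ in $\Omega$.

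If $\Omega=\R^N$, a fine trace $\nu$ of any solution with data $\mu$ satisfies $\int\eta^pd\nu=\int\eta^pd\mu$ on $\cD^+(\R^N)$. Thus $\nu=\mu$, and uniqueness follows from Theorem \ref{T3}.\smallskip

(ii) If a weak solution $u$ has initial data $\mu$, then $\mu=f_u\,dx$, by (\ref{data}) and Proposition \ref{mono}(ii). Conversely, if $\mu=f\,dx$ with $f$ lower semicontinuous in $\Omega$, the extension of $f$ by $0$ is lower semicontinuous in $\R^N$. The solution given by Theorem \ref{T5} has initial data $\mu$ in $\Omega$, again by (\ref{data}).
\end{proof}

\end{document}
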